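\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title[SK model just below the critical temperature]{Saturation of the free energy fluctuations in the Sherrington--Kirkpatrick model just below the critical temperature}
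\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_N$ be the log-partition function of the zero-field Sherrington--Kirkpatrick model at inverse temperature $\beta_N$, where $\beta_N^2=1+N^{-a}$. We prove that $\var F_N\le N^{1/3+o(1)}$ for every $a>0$, and that $\var F_N=N^{1/3+o(1)}$ for $1/12\le a<1/6$. Thus the variance reaches its low-temperature order while the temperature is still polynomially close to critical. In the latter range we also prove the upper tail $\exp(-\Theta(r^{6/5}))$ for $(F_N-\E F_N)/N^{1/6}$, starting from any power $r=N^{\epsilon}$. The proof is a cavity argument and does not use the Parisi formula.
\end{abstract}
\maketitle

\section{Introduction}

The free energy of the Sherrington--Kirkpatrick (SK) model without external field is
\[
F_N(\beta)=\ln\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j\Big),
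\]
where the $g_{ij}$ are independent standard Gaussians. The overlap of two configurations is $R_{12}=N^{-1}\sum_i\sigma^1_i\sigma^2_i$, and $R_{1234}$ is defined likewise.

The size of the fluctuations of $F_N(\beta)$ is now known for each fixed $\beta$. For $\beta<1$ they are of order one~\cite{ALR}. Dey and Kang~\cite{DK} followed the variance up to $\beta=1-cN^{-1/3}$, where it is $\frac16\ln N+O(1)$, and Du and Huang~\cite{DH} proved the same formula at $\beta=1$. For $\beta>1$, Kondor's replica computation~\cite{Kon} led to the prediction of a variance of order $N^{1/3}$ and an upper tail with exponent $6/5$~\cite{CPSV,PR}. Aronow and Lopatto~\cite{AL} bounded the variance between the orders $N^{4/15}$ and $N^{7/15}$, and proved the tail exponent for deviations larger than $N^{1/3}$. The order $N^{1/3}$ of the variance, and a limit law, were then obtained in~\cite{O1,O2}. These works use the structure of the Parisi measure at fixed $\beta>1$, and they draw no conclusion about the variance as $\beta\downarrow1$.

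Much less is known between the critical point and the low-temperature phase. Write $\beta^2=1+\tau$. For $N^{-1/3}\sqrt{\ln N}\ll\tau\ll N^{-1/4}$, Cheng, Liu, Shao and Xu~\cite{CLSX} proved Tracy--Widom fluctuations of size $\tau N^{1/3}$ by comparison with the spherical model. In the spherical model this size persists for all larger $\tau=O(1)$~\cite{BL,Lan}. For the Ising model with polynomially small $\tau$, Chen and Lam~\cite{CL} proved the bound $\var F_N=O(\ln^2N+N\tau)$. We show that the variance never exceeds $N^{1/3+o(1)}$ in this regime, and that it attains this order just beyond $\tau=N^{-1/6}$.

\subsection{Main Results}

\begin{thm}\label{thm:main}
Fix $\delta\in(0,1/12)$. There is a constant $L$ such that the following holds for all large $N$ and all $\tau,\theta\in[N^{-1/6+\delta},N^{-\delta}]$.
\begin{itemize}
\item[\textsc{I.}] If $1\le\beta^2\le1+\tau$, then $\ln\E e^{\theta(F_N(\beta)-\E F_N(\beta))}\le LN\theta^6$.
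\item[\textsc{II.}] If $\beta^2=1+\tau$ and $N^\delta\tau^2\le\theta\le\tau$, then $\ln\E e^{\theta(F_N(\beta)-\E F_N(\beta))}\ge N\theta^6/L$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Let $a>0$, $\beta_N^2=1+N^{-a}$ and $F_N=F_N(\beta_N)$. Then $\var F_N\le N^{1/3+o(1)}$. If $a<1/6$, then $\var F_N\ge N^{\min(1/3,4a)-o(1)}$. If $1/12\le a<1/6$, then
\[
\var F_N=N^{1/3+o(1)}\qquad\text{and}\qquad e^{-Lr^{6/5}}\le\pr\big(F_N-\E F_N\ge rN^{1/6}\big)\le e^{-r^{6/5}/L}
\]
for every $\epsilon>0$, all large $N$ and $N^{\epsilon}\le r\le N^{5/6-5a-\epsilon}$, with $L=L(a,\epsilon)$.
\end{cor}

\begin{remark}
We expect the exponent $1/3$ also for $0<a<1/12$, but there our lower bound does not match. The restriction $\theta\ge N^\delta\tau^2$ is used at a single point, in Lemma~\ref{lem:h3}. We prove no limit law, and we do not treat $\tau=N^{-o(1)}$.
\end{remark}

Throughout, $K$ is a universal constant and $L$ depends on $\delta$. The symbol $\iota$ stands for $N^{-c}$ with some $c=c(\delta)>0$. All three may change from line to line. Norms of tensors are Hilbert--Schmidt norms. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. We write $X\prec b$ if, for each $\epsilon>0$, we have $\|X\|\le N^\epsilon b$ w.o.p. A term $O(\iota b)$ is one that is $\prec\iota b$. All our variables have polynomially bounded moments, so such bounds pass to conditional expectations. We omit additive errors that can be made smaller than any power of $N$.

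\subsection{Tilted disorder and moment representation}
We use the Parisi recursion in the space of couplings. The facts in this subsection are known; see~\cite{AC,AL,O1}.

Put $T=\beta^2$, $y=\sigma/\sqrt N$, $p(\sigma)=\sqrt N(y_iy_j)_{i<j}$ and $F(g)=\ln\sum_\sigma e^{g\cdot p(\sigma)}$. Under Wiener measure $\pr_0$ on paths $(g_t)_{t\le T}$, the variable $F(g_T)$ has the law of $F_N(\beta)$. A \emph{schedule} is a nondecreasing step function $\zeta:[0,T]\to[0,1]$. Let $u$ solve
\[
\partial_tu+\tfrac12\Delta u+\tfrac12\zeta|\nabla u|^2=0,\qquad u_T=F,
\]
and put $\Lambda(\zeta)=u_0(0)$. Each $u_t$ is convex. For a constant schedule, $\Lambda(\theta)=\theta^{-1}\ln\E e^{\theta F_N(\beta)}$, and $\Lambda(0)=\E F_N(\beta)$. For a Brownian motion $B$, an adapted control $b$ and $g^b=B+\int\zeta b$, It\^o's formula gives
\begin{equation}\label{eq:control}
\E\Big[F(g^b_T)-\frac12\int\zeta|b|^2\Big]=\Lambda(\zeta)-\frac12\E\int\zeta\,|b-\nabla u(g^b)|^2 .
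\end{equation}
Maximizing over $b$ shows that $\Lambda$ is convex in $\zeta$~\cite{AC,Chen}.

From now on $\pr$ is the law of $dg=\zeta\nabla u\,dt+dB$, followed by a draw of $\sigma$ from the Gibbs measure with couplings $g_T$. We regard this draw as a last step with $\zeta=1$. Then
\begin{equation}\label{eq:density}
\frac{d\pr}{d\pr_0}\Big|_{\cF_t}=\exp\Big(\zeta(t)u_t(g_t)-\int_{[0,t]}u_s(g_s)\,d\zeta(s)\Big).
\end{equation}
Write $\E_t=\E[\,\cdot\mid\cF_t]$, and define
\[
\Gamma_t=\E_t\,yy^{\top},\qquad q(t)^2=\E\|\Gamma_t\|^2,\qquad \Phi_t=\zeta(t)\Gamma_t-\int_{(0,t]}\Gamma_s\,d\zeta(s).
\]
Thus $q(t)^2$ is the mean square overlap of two systems that share their disorder up to time $t$. It is continuous and nondecreasing. We have $p_t:=\nabla u_t(g_t)=\E_tp(\sigma)$, and the gradient of $\Lambda$ at $\zeta$ is the function $\frac12\E|p_t|^2=\frac14(Nq(t)^2-1)$.

\emph{Replicas on a tree} are copies of the process that start at $g_t$, coincide up to prescribed times, and are conditionally independent afterwards. For a function $f$ of their configurations,
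\begin{equation}\label{eq:score}
\nabla\E_tf=\E_t[f\,\cS],\qquad \cS=\sum_{\text{edges}}\int\zeta\,dp .
\end{equation}
In particular, $H=\nabla^2u_t$ is the expected $\zeta$-weighted quadratic variation of $p$ after time $t$. Hence, for trees of bounded size,
\begin{equation}\label{eq:hess}
\zeta(t)\cov_t(p(\sigma))\preceq H\preceq\cov_t(p(\sigma)),\qquad \E_t\,\cS\cS^\top\preceq KH .
\end{equation}
Integrate $\int\zeta\,dp$ by parts and represent each $p_s$ by a new replica. By induction,
\begin{equation}\label{eq:tree}
\nabla^ku_t=\int\E_t\big[p(\sigma^1)\otimes\dots\otimes p(\sigma^k)\big]\,d\pi_k .
\end{equation}
Here $\pi_k$ is a signed measure on trees, in which replicas may coincide. It depends only on $\zeta$ and $t$, and its total variation is at most $K_k$.

\subsection{Schedules and good times}
Put $\gamma=N^{-\delta/8}$ and $t_j=T-N^{-\delta}(1+N^{-\delta/2})^{-j}$ for $0\le j\le j_*$, where $j_*$ is the first index with $T-t_{j_*}\le1/N$. We call $J_j=[t_{j-1},t_j)$ a \emph{cell}.

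We use two profiles $\zeta^0$. The \emph{flat} profile is $\zeta^0\equiv\theta$. In the \emph{ladder} profile, used when $\theta\le\tau$, the value $\zeta^0(t)$ is the solution $x$ of
\[
(T-t)\,x\min(x,\tau)^2=N^{-\delta}\theta^5,
\]
truncated to $[\theta,1-\gamma]$. In both cases we set $\zeta=\zeta^0(t_j)(1+(j+U_j)N^{-\delta})$ on $J_j$, with $U_j\in[0,1]$. We put $\zeta=\theta$ before $t_0$ and keep $\zeta$ constant from the last cell on. For $t\ge t_0$ define the nondecreasing functions
\[
q_*(t)=\Big(\frac{N^{-2\delta}\theta^5}{(T-t)\zeta^0(t)}\Big)^{1/2},\qquad \bar q=\max(q,q_*).
\]

\begin{lem}\label{lem:conc}
The $U_j$ can be chosen so that, for $2\le j<j_*$ and $t\in J_j$, w.o.p.
\[
(1-\gamma)q(t_{j-2})^2-\gamma q_*(t)^2\le\|\Gamma_t\|^2\le(1+\gamma)q(t_{j+1})^2+\gamma q_*(t)^2 .
\]
\end{lem}

We fix such a choice. Since $\Gamma$ is a martingale, the upper bound also holds at all earlier times. A cell $J_j$ is \emph{regular} if $\bar q(t_{j+3})\le(1+\gamma)\bar q(t_{j-4})$. By monotonicity, all but $K\gamma^{-1}\ln N$ cells are regular. A \emph{good time} is the midpoint of a regular cell at which $q\ge2q_*$.

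\subsection{Cavity method}
At a good time $t$ we write
\[
x=\zeta(t),\qquad q=q(t),\qquad \eps=xq+q^2 .
\]
We will see that $\Gamma_t$ is then close to a matrix of rank one. Integrating out one row of couplings gives equations for its top eigenvector, with errors $o(\eps)$. Their consequences are collected in the next proposition. For a small universal $\epsilon_0\in(0,1/100]$, fixed in Section~\ref{sec:III}, call a good time \emph{abrupt} if
\[
x\ge N^\delta\tau^2\qquad\text{and}\qquad\int_{(0,t]}\|\Gamma_s\|\,d\zeta(s)\le\epsilon_0xq\quad\text{w.o.p.}
\]

\begin{prop}\label{prop:main}
Let $t$ be a good time.
\begin{itemize}
\item[\textsc{I.}] We have $q\le5x$. If $t$ is abrupt, then $q\le4x/5$.
\item[\textsc{II.}] Fix $C<\infty$. If $r<t$ is good and $q\le Cq(r)$, then $t-r\le K_C\,\eps$ and
\[
\zeta(r)\,(q-q(r))^2\le q^3+2(t-r)q+\iota\eps q ,
\]
where the exponent in $\iota$ does not depend on $C$.
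\item[\textsc{III.}] If $t$ is abrupt and $N(xq)^3\ge N^\delta$, then the density~\eqref{eq:density} is not w.o.p.\ bounded by $\exp(\epsilon_0N(xq)^3)$.
\end{itemize}
\end{prop}

Part I is a finite-$N$ form of the de Almeida--Thouless stability condition~\cite{AT}. Part II prevents the overlap from growing while it is much smaller than the tilt. Part III says that a sudden jump of the overlap is expensive, because it forces an outlier in the spectrum of the couplings.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
We assume Lemma~\ref{lem:conc} and Proposition~\ref{prop:main}, and we use the bound $q\prec\tau$ from Lemma~\ref{lem:apriori} below. For $t_0\le t\le T-4/N$, let $t^+$ be the first midpoint of a regular cell after $t$. Between $t$ and $t^+$, each of $T-t$, $\zeta$ and $q_*$ changes by a factor $1+O(\iota)$. We claim that, for both profiles,
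\begin{equation}\label{eq:dich}
q(t)>3q_*(t)\quad\Longrightarrow\quad q(t)\le6\zeta(t)\ \text{ and }\ T-t\le L\theta^2 .
\end{equation}
Indeed, $t^+$ is then good, and part I gives the first bound. Suppose that $T-t\ge\theta^2$. On $[t,(t+T)/2]$ we have $\zeta\le2\theta$. Regular cells fill at least half of this interval, and their midpoints are good, with $q\le10\theta$. By part II, those with $q/(10\theta)\in[2^{-k-1},2^{-k}]$ lie in an interval of length $K2^{-k}\theta^2$. Summing over the $O(\ln N)$ relevant values of $k$ proves~\eqref{eq:dich}.

\emph{Upper bound.} Take the flat profile. By~\eqref{eq:dich}, $q(t_0)^2\le9N^{-\delta}\theta^4$ and $\int_0^Tq^2\le L\theta^4$. Since $\Lambda$ is nondecreasing and convex,
\[
\Lambda(\theta)-\Lambda(0)\le\Lambda(\zeta)-\Lambda(0)\le\frac N4\int_0^T\zeta q^2\le LN\theta^5 .
\]

\emph{Lower bound.} Take the ladder profile. It leaves the value $\theta$ at the time $t_b=T-N^{-\delta}\theta^2$. Put $m(t)=\min(\zeta^0(t),\tau)$, so that $q_*=N^{-\delta/2}m$ while $\zeta^0$ increases. By~\eqref{eq:dich} and $q\prec\tau$,
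\[
\int_{t_b}^T\zeta q^2\le N^{-\delta+o(1)}\theta^5 .
\]
It suffices to prove that $\int_0^{t_b}q^2\ge\theta^4/L$. Convexity then gives
\[
\Lambda(2\theta)\ge\Lambda(\zeta)+\frac14\int_0^T(2\theta-\zeta)(Nq^2-1)\ge\Lambda(0)+N\theta^5/L,
\]
and we apply this with $(\theta/2,\delta/2)$ in place of $(\theta,\delta)$.

Suppose instead that $\int_0^{t_b}q^2=o(\theta^4)$ along a sequence. By the exponential martingale inequality, the logarithm of~\eqref{eq:density} is w.o.p.\ at most $KN\int_0^t\zeta^2\|\Gamma_s\|^2ds+\ln^2N$. By Lemma~\ref{lem:conc}, and~\eqref{eq:dich} for the initial interval, this is $o(N\zeta(t)\theta^5)$. Fix a small $\epsilon>0$. Part III shows that, for large $N$, no good time $t\ge t_b$ with $q(t)\ge\epsilon m(t)/2$ is abrupt.

By Lemma~\ref{lem:top} below, $q\ge\tau/6$ at a time $t_e$ a few cells after $\zeta^0$ reaches $1-\gamma$. The absence of abrupt times has two consequences.
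\begin{itemize}
\item[(a)] $q(t_b)\le\epsilon\theta$. Otherwise $t_b^+$ is abrupt, because $d\zeta$ has mass $o(\theta)$ on $(0,t_b^+]$.
\item[(b)] If $t\in[t_b,t_e]$ and $q(t)\ge\epsilon m(t)$, then $q(t^+)\le C_0q(t)$, where $C_0=4/\epsilon_0$. Otherwise $t^+$ is abrupt, because $\|\Gamma_s\|\le2q(t)$ w.o.p.\ until three cells before $t$, and the remaining mass of $d\zeta$ is $o(\zeta(t))$.
\end{itemize}
Let $r_0$ be the last time in $[t_b,t_e]$ at which $q=\epsilon m$. Let $r_{i+1}$ be the first time at which $q=2q(r_i^+)$. Fix a large integer $k$, and then choose $\epsilon$ with $(2C_0)^{k+1}\epsilon\le1/20$. By (b) and induction, $q(r_i^+)\le m(r_0)/20$ for all $i\le k$, so these times precede $t_e$. For some $i<k$, the good times $r=r_i^+$ and $t=r_{i+1}^+$ satisfy $\zeta(t)\le N^{1/k}\zeta(r)$. As $2\le q(t)/q(r)\le2C_0$, part II gives
\[
\tfrac14\zeta(r)q(t)\le2q(t)^2+2N^{-\delta}\theta^2+\iota N^{1/k}\zeta(r)q(t).
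\]
For $k$ large this contradicts $\epsilon\theta\le q(t)\le\zeta(r)/20$. The theorem is proved.

\emph{The corollary.} The function $\theta\mapsto\Lambda(\theta)$ is convex and $\Lambda'(0)=\frac12\var F_N$. Hence $\var F_N\le2LN\theta^4$, and we take $\theta=N^{-1/6+\delta}$ with $\delta$ arbitrarily small.

For the lower bound we use a variant of an idea from~\cite{AL}. Let $G$ be an independent standard Gumbel variable. By gauge symmetry, $F_N+G$ has density
\[
s\mapsto2^N\int\exp\big(g_T\cdot p(\mathbf 1)-s-e^{F(g_T)-s}\big)\,d\pr_0,
\]
which is log-concave by Pr\'ekopa's theorem. So $\E e^{\theta(F_N-\E F_N)}\le K$ whenever $\theta^2(1+\var F_N)\le1/K$. By the theorem this fails for $\theta=N^\delta\max(N^{-1/6},N^{-2a})$, which proves the lower bound on the variance. The tail bounds follow from the Markov and Paley--Zygmund inequalities, with $\theta$ a suitable multiple of $r^{1/5}N^{-1/6}$.\qed

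\subsection{Ingredients for the proof of Proposition~\ref{prop:main}}

\begin{lem}\label{lem:apriori}
For every schedule, and distinct replicas on any tree, $R_{12}\prec\tau$ and $R_{1234}\prec\tau$. In particular $\Gamma_t\prec\tau$.
\end{lem}
\begin{proof}
Expand an even moment of either quantity as a sum over sites. By the Cauchy--Schwarz inequality it is at most the same moment of $R_{12}$ for two draws from the Gibbs measure at $g_T$. So we treat that case.

By gauge symmetry we may condition on $\sigma^1=\mathbf1$. As observed in~\cite{AL}, the path then has a log-concave density with respect to $\pr_0$, by~\eqref{eq:density}. Integration by parts shows that the coordinates of $g_T$ have a common mean in $[0,T/\sqrt N]$. Let $F^r$ be the free energy restricted to $R_{12}=r\ge0$. Harg\'e's inequality~\cite{Har} says that a convex function of the centered vector $g_T$ has no larger mean than under the Gaussian law. Guerra's bound~\cite{Gue} for the Gaussian free energy in a field $h$ is $N\E\ln2\cosh(\sqrt{Tr}z+h)+NT(1-r)^2/4$, with $z$ standard Gaussian. Taking $h=Tr$ gives
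\[
\E F^r-N\Big(\ln2+\frac T4\Big)\le\frac{NT}2\int_0^r\big(\E\tanh(\sqrt{Ts}\,z+Ts)-s\big)ds\le N\Big(\tau r^2-\frac{r^3}K\Big).
\]
Put $\Delta(T)=N(\ln2+T/4)-\Lambda(0)$. We have $\E F\ge\Lambda(\zeta)\ge\Lambda(0)$. By strong log-concavity, $F$ and $F^r$ deviate from their means by $\prec\sqrt N\le\iota N\tau^3$. Hence $|R_{12}|\le K(\tau+(\Delta/N)^{1/3})$ w.o.p.

For $\zeta=0$ this yields $0\le\Delta'=\frac N4\E R_{12}^2\le KN(\tau^2+(\Delta/N)^{2/3})$ on $[1,1+\tau]$. The second moment method and Gaussian concentration give $\Delta(1)\le K\sqrt{N\ln N}$. Therefore $\Delta\le KN\tau^3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
By convexity of $\Lambda$, the quantity $\ln\int_{J_j}q^2$ is nondecreasing in $U_j$. Its range has length at most $\ln N$. For independent uniform $U_j$, it therefore changes by more than $\gamma/2$ under $U_j\to U_j\pm N^{-\delta}$ with probability at most $KN^{-\delta}\gamma^{-1}\ln N$. Since $j_*\le KN^{\delta/2}\ln N$, we can fix the $U_j$ so that this happens for no $j$.

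Let $A\in\cF_t$ have probability at least $N^{-k}$, and let $\mathbb Q=\pr(\cdot\mid A)$. Under $\mathbb Q$ the path has an additional drift $\xi$ with $\frac12\E_{\mathbb Q}\int|\xi|^2\le k\ln N$. By~\eqref{eq:control}, the control $p+\xi/\zeta$ is within $k\theta^{-1}\ln N$ of optimal. Put $p'_s=\E_{\mathbb Q}[\nabla F(g_T)\mid\cF_s]$. Use $p'$ as a control for another nonnegative step function $\zeta'$, and bound $F$ below by its tangent at $g_T$. This gives
\[
\Lambda(\zeta')\ge\Lambda(\zeta)-\frac{k\ln N}\theta+\frac12\int(\zeta'-\zeta)\,\E_{\mathbb Q}|p'_s|^2ds .
\]
Take $\zeta'$ given by $U_j\pm N^{-\delta}$. The average of $(2\E_{\mathbb Q}|p'_s|^2+1)/N$ over $J_j$ then agrees with that of $q^2$ up to a factor $1\pm\gamma$, and up to an additive error
\[
\frac{KkN^{2\delta}\ln N}{N\theta\zeta|J_j|}=o(\gamma q_*^2).
\]
Now $\E_{\mathbb Q}|p'_s|^2$ is nondecreasing in $s$, and $p'_t=p_t$ on $A$. So $\E[\|\Gamma_t\|^2\mid A]$ obeys both claimed bounds. It remains to take for $A$ the event that one of them fails.
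\end{proof}

In the rest of this subsection $t$ is a good time, and we drop it from the notation. Put $\eta_0=\gamma^{1/4}xq$ and $\eta=\gamma^{1/8}xq$. Note that $t=1+O(\iota)$ and $q\le\iota$, and that the cell $J$ of $t$ satisfies $N|J|x^2q^2\ge N^{3\delta}$.

\begin{lem}\label{lem:local}
The following hold w.o.p.
\begin{itemize}
\item[(a)] For each $k$, the $k$-th derivatives of $\Gamma/q$ and of $\E_ty^{\otimes6}$ have norm at most $K_k(\sqrt N\eta_0)^k$. In particular $H\prec\iota Nxq^2$.
\item[(b)] Let $\lambda$, $v$ be the top eigenvalue and eigenvector of $\Gamma$, and $P=vv^\top$. Then $\Gamma=qP+O(\iota q)$ and $\E_ty^{\otimes4}=q^2v^{\otimes4}+O(\iota q^2)$.
\item[(c)] For each $\cF_t$-measurable matrix $M$ of norm one, $\la M,yy^\top-\Gamma\ra=O(\iota q)$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:conc} on a fine grid, w.o.p.\ $\|\Gamma_s\|^2=q^2(1+O(\gamma))$ throughout the closure of $J$. So the martingale $\Gamma_s$ has remaining conditional variance at most $K\gamma q^2$ in $J$. The John--Nirenberg inequality gives $\sup_{s\in J}\|\Gamma_s-\Gamma_t\|\prec\sqrt\gamma\,q$.

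Let $\ell=1/(N\eta_0^2)\ll|J|$. The function
\[
h(s,Y)=\exp x\big[u_{t+s}(g_t+xsp_t+Y)-u_t(g_t)-p_t\cdot Y-\tfrac12xs|p_t|^2\big]
\]
solves the backward heat equation. It is the density of $\pr(\cdot\mid\cF_t)$ with respect to Brownian motion with constant drift $xp_t$. Along the path, $\ln h$ has quadratic variation $\prec x^2N\gamma q^2\ell=\sqrt\gamma$ on $[0,\ell]$. So $h\in[1/2,2]$ w.o.p. By stopping, the same is true under the Gaussian law.

The derivative $\nabla^kh(0,0)$ is $\ell^{-k/2}$ times the $\E_t$-expectation of the $k$-th Hermite tensor of $Y/\sqrt\ell$. By Bessel's inequality on the event $\{h\le2\}$, its norm is at most $K_k\ell^{-k/2}$. The same argument applies to $h\,\E_{t+s}y^{\otimes6}$. The chain rule gives $\|\nabla^ku\|\le K_kx^{-1}\ell^{-k/2}$ for $k\ge2$, and (a) follows.

By~\eqref{eq:hess} and (a), $\E_ty^{\otimes4}-\Gamma\otimes\Gamma=O(\iota q^2)$. The first tensor is fully symmetric, so
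\[
2(\tr\Gamma^2)^2-2\tr\Gamma^4=\sum(\Gamma_{ij}\Gamma_{kl}-\Gamma_{ik}\Gamma_{jl})^2=O(\iota q^4).
\]
This proves (b).

Since $\zeta\ge x$ after time $t$, Jensen's inequality in each step of the recursion gives $\E_se^{xb\cdot p(\sigma)}\le e^{x(u_s(g_s+b)-u_s(g_s))}$ for $s=t+\ell$. For $\cF_t$-measurable $b$, the Cameron--Martin formula then gives
\[
\E_t\exp\big(xb\cdot p(\sigma)-b\cdot(g_s-g_t)/\ell\big)\le e^{|b|^2/2\ell}.
\]
So any such unit component of $p(\sigma)$ is determined by $\cF_s$ up to $\prec1/(x\sqrt\ell)=\gamma^{1/4}\sqrt Nq$. As $\Gamma_s-\Gamma_t=O(\iota q)$, we obtain (c).
\end{proof}

\emph{Rows.} Adjoin independent Brownian motions $g_{ii}$, on which $u$ does not depend. Let $\nabla_i$ be the gradient in the row $(g_{ik})_{k\le N}$, and let $\sE_i$ integrate this row under Wiener measure. Put
\[
\Gamma^\circ=\Gamma-I/N,\qquad a=\nabla_1u=\sqrt N\,\Gamma^\circ e_1,\qquad S^i=\nabla_i^2u,\qquad\cT^i=\nabla_i^4u .
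\]
By~\eqref{eq:tree}, $\nabla_i^ku=\int\E_t[\sigma_i^1\cdots\sigma_i^k\,y^1\otimes\dots\otimes y^k]\,d\pi_k$ for $k\ge2$. Its squared norm is at most $K_k\E_t|R_{12}|^k$, for two replicas that split at $t$. The same holds for mixed row derivatives. By Lemmas~\ref{lem:apriori} and~\ref{lem:local}(b), row derivatives of $u$ of order $k$ are therefore
\begin{equation}\label{eq:rowder}
\prec q^{k/2}\quad(2\le k\le4),\qquad\qquad\prec q^2\tau^{(k-4)/2}\quad(k\ge4).
\end{equation}
Likewise $\nabla_i\Gamma\prec q^{3/2}$. Since $a$ is odd in row $1$ and $0\preceq S^1\preceq\Gamma$, the $L^p$ Poincar\'e inequality gives $a\prec q$. This also holds at all earlier times.

The Poincar\'e inequality may be used under $\pr$ for the following reason. The logarithm of~\eqref{eq:density} is $K$-Lipschitz in each row. So overwhelming events remain so when boundedly many rows are resampled from Wiener measure. Moreover, the row gradient of this logarithm is $\prec xq$. Hence
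\begin{equation}\label{eq:tilt}
\text{the conditional density $\varpi$ of boundedly many rows satisfies }\varpi-1\prec xq .
\end{equation}
Let $\mathbf g(r)$ be row $1$ of $g_r$, and $\mathbf g=\mathbf g(t)$. For $t_0\le r\le t$, shifting the path in the direction $s\mapsto\min(s/r,1)$ gives, for functions $f$ of $g_t$,
\begin{equation}\label{eq:ibp}
\E[\mathbf g(r)f]=r\,\E[\nabla_1f+\varphi f],\qquad\varphi=\sqrt N\,\Phi e_1+O(\iota xq)\prec xq .
\end{equation}
Here $f$ may also depend on anything that does not involve row $1$.

\emph{Fields.} A \emph{field} is a tensor-valued function of $g_t$ built from $\Gamma$, $\E_ty^{\otimes6}$, $P$, $|p|^{-1}$, $\lambda^{\pm1}$ and $(\lambda-1/N)^{-1}$ by boundedly many sums, products, contractions, derivatives and operations $\sE_i$. We modify $P$ and $\lambda$ off an overwhelming event, so that all derivatives of fields are polynomially bounded. A field is \emph{symmetric} if it commutes with permutations of the sites. Its \emph{frozen} version $Z^0$ is obtained by replacing row $1$ with an independent Gaussian copy. The sign of $v$ never matters, and we choose $v^0$ close to $v$.

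The next lemma gives errors proportional to the size of the field itself, however small that is.

\begin{lem}\label{lem:field}
Let $m=1$ or let $m$ be even, and let $\|\cdot\|_m$ be the $L^m(\pr)$ norm. The constants $C$ below depend on $m$ and on the form of the fields.
\begin{itemize}
\item[(a)] Every field satisfies $\|\nabla Z\|_m\le C\sqrt N\eta\|Z\|_m$ and $\|\nabla_iZ\|_m\le C\|Z\|_m$.
\item[(b)] If the fields $Z_j$ are exchanged by permutations of the sites, then $\|Z_j\|_m\le CN^{-1/2}\|(Z_i)_i\|_m$. The same holds for $j\ge2$ if only permutations fixing the site $1$ are allowed.
\item[(c)] A symmetric field satisfies $\|\nabla_1Z\|_m+\|Z-Z^0\|_m\le C\eta\|Z\|_m$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:local}(a) and the spectral gap of $\Gamma/q$, every field satisfies
\begin{equation}\label{eq:smooth}
\|\nabla^kZ\|\le C_kN^{C}(\sqrt N\eta_0)^k\quad\text{w.o.p., for all }k .
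\end{equation}
Condition on the past at time $t-1/(N\eta^2)$. By the proof of Lemma~\ref{lem:local}, the law of $g_t$ is then within a factor $2$ of a Gaussian law with variance $1/(N\eta^2)$, off a negligible event. Since $\eta_0/\eta=\gamma^{1/8}$, the iterated Poincar\'e inequality shows that $Z$ and $\nabla Z$ agree, up to any prescribed power of $N$, with a polynomial of bounded degree and its gradient. For such polynomials all Gaussian $L^m$ norms are comparable. This proves the first bound in (a), which uses only~\eqref{eq:smooth}.

In the same sense, a field is a polynomial of bounded degree in any bounded set of rows. For $\E_ty^{\otimes6}$, $\Gamma$ and their derivatives, this holds because each row derivative gains a factor $\sqrt\tau$, as in~\eqref{eq:rowder}. For the other generators it follows by Taylor expansion, as $\nabla_i\Gamma\prec\iota q$. This proves the second bound in (a).

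For $m=1$, part (b) is Jensen's inequality. For $m=2k$, take a set $\mathcal I$ of $k$ rows. The number $\sE_{\mathcal I}\|Z_j\|^2$ is the same for all $j\in\mathcal I$. The Carbery--Wright inequality~\cite{CW} states that a nonnegative Gaussian polynomial of degree $d$ is below $\epsilon$ times its mean with probability at most $Kd\epsilon^{1/d}$. Hence $\sE_{\mathcal I}\|Z_j\|^{2k}\le C\,\sE_{\mathcal I}\prod_{i\in\mathcal I}\|Z_i\|^2$. Averaging over $\mathcal I$ gives (b). Part (c) follows from (a), (b) and the Poincar\'e inequality.
\end{proof}

Thus freezing a symmetric field costs a relative error $\eta$, and replacing $\E$ by $\E\sE_1$ costs a relative error $xq$. Let $S$ and $\cT$ be the averages of $S^i$ and $\cT^i$ over $i$. By~\eqref{eq:tree},
\begin{equation}\label{eq:S}
S=\Gamma-\int\E_t\Gamma_s^2\,d\zeta(s)=qP+O(\iota q),
\end{equation}
where $d\zeta$ is taken on $[t,T]$, with atoms $\zeta(t)$ at $t$ and $1-\zeta(T)$ at $T$. Similarly,
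\begin{equation}\label{eq:T}
\cT=-2\,\E_ty^{\otimes4}+3\mathsf H+\cT' .
\end{equation}
Here $\mathsf H$ is the symmetric tensor with $\mathsf H(\xi^{\otimes4})=\frac4NH(\hat\xi,\hat\xi)$, where $\hat\xi=(\xi_i\xi_j)_{i<j}$. Each term of $\cT'$ carries a factor $R_{12}$ or $R_{1234}$ of distinct replicas. To see this, note that the remaining terms are those in which the spins $\sigma_i^l$ cancel in pairs. They are unchanged if $\sigma_i$ is replaced by a free spin, that is, if $\ln\cosh(\xi\cdot y)=\frac12(\xi\cdot y)^2-\frac1{12}(\xi\cdot y)^4+\cdots$ is added to the Hamiltonian.

Put $z=\mathbf g\cdot v^0$, $h_2=z^2-t$, $h_3=z^3-3tz$, $\chi=v^\top Sv/\lambda$, $\bar\Phi=v^\top\Phi v$ and $P^\perp=I-P$.

\begin{lem}\label{lem:cavity}
Let $\alpha=\sqrt Nv_1$, and let $\alpha_3$ be the part of $a\cdot v^0/\lambda^0$ of Hermite degree at least $3$ in $\mathbf g$. Then
\begin{equation}\label{eq:alpha}
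\alpha=\chi^0z+\alpha_3+O(\iota\eps),\qquad\alpha_3=-\tfrac q3h_3+O(\iota q),
\end{equation}
and these expansions may be differentiated in row $1$. For every symmetric scalar field $\Omega$,
\begin{equation}\label{eq:chi}
\E\big[\Omega\,(1-t\chi^2-\bar\Phi-\tfrac23q^2)\big]=O(\iota\eps)\,\E|\Omega| .
\end{equation}
In particular $1-t\chi^2\prec\eps$.
\end{lem}
\begin{proof}
The tensors $\sE_1\sE_j\cT^1$ and $\sE_1\sE_j\cT^j$ differ only in entries with an index in $\{1,j\}$, and these have norm $\prec N^{-1/2}q^{3/2}$. So~\eqref{eq:rowder} and~\eqref{eq:T} give $\cT^1=\cT+O(\iota q^2)=-2q^2v^{\otimes4}+O(\iota q^2)$. Put $A^i=\sE_iS^i$. The Hermite expansion of $a$ is then
\begin{equation}\label{eq:a}
a=A^1\mathbf g+a_3,\qquad a_3=-\tfrac{q^2}3h_3v^0+O(\iota q^2).
\end{equation}

Next we show that $A^1=S+O(\iota\eps q)$. By symmetry and parity, $\|\sE_jA^1-\sE_1A^j\|\le2/N$. With Lemma~\ref{lem:field}(a,b) this gives $A^1-A^j\prec\eta q$. Let $Z=N^{-1}\sum_i(S^i-A^i)$. For a symmetric field $M$, freezing $M$ and using~\eqref{eq:tilt} yields
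\[
\E\la Z,M\ra=\E\la S^1-A^1,M\ra\prec q^2\cdot xq\,\E\|M\| .
\]
Taking $M=Z\|Z\|^{2m}$ for every $m$ gives $Z\prec xq^3$, as required.

For a symmetric field $M$ we have $\E\la(\Gamma^\circ)^2,M\ra=\E\,a^\top Ma$. Freeze $M$ and expand the left factor by~\eqref{eq:a}. Apply~\eqref{eq:ibp} to the linear part and~\eqref{eq:tilt} to $a_3$. Up to $O(\iota\eps q^2)\E\|M\|$, the result is
\[
t\,\E\la A^1,M^0A^1\ra+t\,\E[(A^1\varphi)^\top M^0a]+\tfrac23q^4\,\E\,v^\top Mv .
\]
Replace $A^1$ by $S$, unfreeze, and average over the rows. The middle term becomes $\E\la S\Phi\Gamma,M\ra$. Since $\Gamma^2-(\Gamma^\circ)^2\prec q/N$, we obtain
\[
\E\big\la\Gamma^2-tS^2-q^2(\bar\Phi+\tfrac23q^2)P,\,M\big\ra=O(\iota\eps q^2)\,\E\|M\| .
\]
Take $M=Z\|Z\|^{2m}$, now with $Z=P^\perp S^2P$. This gives $P^\perp S^2v=O(\iota\eps q^2)$. By~\eqref{eq:S}, the matrix $S\succeq0$ has a spectral gap of order $q$, so
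\begin{equation}\label{eq:Sv}
Sv=\lambda\chi v+O(\iota\eps q).
\end{equation}
Now $M=\Omega P$ gives~\eqref{eq:chi}. Taking odd powers of $1-t\chi^2$ for $\Omega$ gives the last claim. Finally $\alpha=a\cdot v/(\lambda-1/N)$, so~\eqref{eq:alpha} follows from~\eqref{eq:a} and~\eqref{eq:Sv}. All terms are, up to negligible errors, polynomials of bounded degree in $\mathbf g$, so they may be differentiated.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} part I}
Let $n=p_t/|p_t|$ and $\Pi=I-nn^\top$. Suppose that
\begin{equation}\label{eq:rho}
\Pi H\Pi\prec Nxq^2\rho^2
\end{equation}
for a deterministic $\rho\le\gamma^{1/8}$. By Lemma~\ref{lem:local}(a) this is true for $\rho=\gamma^{1/8}$. We will show that, if part I fails, then $\rho$ may be replaced by $\iota\rho$, with a fixed exponent. Put $\Xi=\sqrt Nxq\rho^2$.

\emph{Step 1: consequences of~\eqref{eq:rho}.} For $\xi\perp v$, the variable $(y\cdot v)(y\cdot\xi)$ is $N^{-1/2}$ times a component of $p(\sigma)$ orthogonal to $n$. Also $(y\cdot v)^2\ge q/2$ w.o.p., by Lemma~\ref{lem:local}(c). So~\eqref{eq:hess} gives
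\begin{equation}\label{eq:perp}
P^\perp\Gamma\prec q\rho^2 .
\end{equation}
On the other hand $\|P^\perp\Gamma\|\ge N^{-1/2}/2$, because $\tr\Gamma=1$. Hence $\rho$ cannot be improved indefinitely, and this will be the contradiction.

Since $H\succeq0$, we have $\|H\Pi\|^2\le K\|H\|\|\Pi H\Pi\|$. Therefore
\begin{equation}\label{eq:half}
H\Pi\prec\iota Nxq^2\rho,\qquad\nabla n,\ \nabla P\prec\iota\sqrt Nxq\rho,\qquad n-n^0,\ P-P^0\prec\iota xq\rho .
\end{equation}
Let $\lambda^\circ=\lambda-1/N$ and define
\[
X=\Pi\nabla(\Gamma^\circ/\lambda^\circ),\qquad w=Xv,\qquad b=\sqrt NXe_1,\qquad\omega=b\cdot v=\sqrt Nw_1 .
\]
Each of these carries a coupling index $e$, which is summed in all bilinear expressions. The matrices $X^e$ are symmetric, $w^e\perp v$, and $\sum_en_ew^e=0$. By~\eqref{eq:perp} we have $\Gamma^\circ/\lambda^\circ-P\prec\rho^2$. So Lemma~\ref{lem:field} gives
\begin{equation}\label{eq:X}
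X=vw^\top+wv^\top+O(\iota\Xi),\qquad w,\ b,\ \nabla_1b\prec\Xi .
\end{equation}
As $\|\Pi H\Pi\|\le K\sqrt Nq\|X\|$, it suffices to prove that $w\prec\iota\Xi$.

We also need that $b$ is nearly a gradient in row $1$. Regard $X^e$ as a one-form on the space of couplings. With $\ell=\Pi\nabla\ln\lambda^\circ$, we have $\sqrt N\lambda^\circ X^e=|p|\,dn_e-\ell_e\,du$. Hence
\[
dX^e=X^e\wedge d\ln(\lambda^\circ/|p|)+\vartheta_e\wedge n
\]
for some one-form $\vartheta_e\perp n$. The left side and the first term are $\prec\sqrt N\eta\,\Xi$, and therefore so is $\vartheta$. By Lemma~\ref{lem:field}(b), restricting both factors of a wedge product to row $1$ gains a factor $1/N$. Thus
\begin{equation}\label{eq:curl}
\nabla_1b-(\nabla_1b)^\top\prec\eta\,\Xi .
\end{equation}

\emph{Step 2: a square.} Fix $m$ and let $\hE f=\E[|w|^{2m}f]/\E|w|^{2m}$. We may assume that $\E|w|^{2m}\ge(\Xi/N)^{2m}$. We write $\approx$ for equality up to $O(\iota\eps\Xi^2)$. Split $\alpha_3=\alpha'+\alpha''$, where $\alpha''$ is the average of $\alpha_3$ over $z$. For $k\in\{0,2/3\}$, define $D$ through its Hermite expansion by
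\[
zD-t\,\partial_zD=\chi^0z+\alpha'-kqh_3 .
\]
Then $D=\chi^0-(\frac13+k)qh_2+O(\iota q)$ and $\sE_1D=\chi^0$. Put $\omega_*=D\,\mathbf g\cdot w^0-t\,w^0\cdot\nabla_1D$. We use~\eqref{eq:ibp}, then~\eqref{eq:curl}, then~\eqref{eq:ibp} again:
\begin{align*}
\hE\,\omega\omega_*&\approx t\,\hE[D\,\partial_z(b\cdot w^0)]+\hE[\omega\,w\cdot\varphi]\\
&\approx\hE[(\alpha-\alpha''-kqh_3)\,b\cdot w]-\hE[(v\cdot\varphi)(b\cdot w)]+\hE[\omega\,w\cdot\varphi].
\end{align*}
The difference $w^0\cdot\nabla_1\omega_*-D|w^0|^2$ is $O(\iota q\Xi^2)$, and its $\sE_1$-mean is zero. So in the same way
\[
\hE\,\omega_*^2\approx\hE\big[\big(t\chi^2+2(\tfrac13+k)^2q^2\big)|w|^2\big]+\hE[\omega_*\,w\cdot\varphi].
\]
Averaging over the rows and using~\eqref{eq:X} gives
\[
\hE\,\omega^2=\hE[\alpha\,b\cdot w]=\hE|w|^2,\qquad\hE[(v\cdot\varphi)(b\cdot w)]\approx\hE\,\bar\Phi|w|^2,\qquad\hE[\omega\,w\cdot\varphi]\approx\hE\,w^\top\Phi w .
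\]
Now expand $\hE(\omega-\omega_*+\frac12w\cdot\varphi)^2\ge0$, and eliminate $\chi$ by~\eqref{eq:chi}. Up to $O(\iota\eps\Xi^2)$,
\begin{equation}\label{eq:square}
0\le\hE\Big[\big(\bar\Phi-\tfrac23q^2+2(\tfrac13+k)^2q^2\big)|w|^2-w^\top\Phi w\Big]+2\,\hE[(\alpha''+kqh_3)\,b\cdot w].
\end{equation}

\begin{lem}\label{lem:app}
We have $\hE[\alpha''\,b\cdot w]\approx0$.
\end{lem}
\begin{proof}
Let $\tilde y=(I-P^0)y$, and let $\tilde R=\tilde y^1\cdot\tilde y^2$ for two replicas that split at $t$. By~\eqref{eq:perp} and~\eqref{eq:half}, $\E_t\tilde y\tilde y^\top\prec q\rho^2$. So a unit matrix that annihilates $v^0$ has a component $\prec\rho^2$ along $n$. Then~\eqref{eq:hess} and~\eqref{eq:rho} give $\E_t\tilde y^{\otimes4}\prec q^2\rho^2$. Thus $\E_t\tilde R^2\prec q^2\rho^4$ and $\E_t\tilde R^4\prec q^4\rho^4$, whence $\E_t|\tilde R|^3\prec q^3\rho^4$.

Contract one index of $\cT^1$ with $v^0$ and the other three with $I-P^0$. By~\eqref{eq:tree} and Lemma~\ref{lem:local}(c), the result is $\prec(q\,\E_t|\tilde R|^3)^{1/2}\prec q^2\rho^2$. Hence $\alpha''\prec q\rho^2$.

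Next, $b=\Pi\nabla(a/\lambda^\circ)$ and $\nabla_1^3(a/\lambda^\circ)\prec q$. By Lemma~\ref{lem:field}, $\nabla_1^3b\prec\sqrt N\eta q$. Since $\alpha''$ has Hermite degree at least $3$, we get $\sE_1[\alpha''b\cdot w^0]\prec q^2\rho^2\sqrt N\eta\,\Xi\le\iota q^2\Xi^2$.
\end{proof}

\begin{lem}\label{lem:h3}
If $x\ge N^\delta\tau^2$, then $q\,\hE[h_3\,b\cdot w]\approx-2q^2\,\hE|w|^2$.
\end{lem}

We first complete the proof of part I. Let $\mathsf i$ be a w.o.p.\ bound for $\int_{(0,t]}\|\Gamma_s\|d\zeta$. Then w.o.p.
\[
\bar\Phi|w|^2-w^\top\Phi w\le\big((1+o(1))xq+\mathsf i\big)|w|^2 .
\]
In general we can take $\mathsf i=(1+o(1))xq$. With $k=0$, the coefficient of $\hE|w|^2$ in~\eqref{eq:square} is then at most $(2+o(1))xq-\frac49q^2$. At an abrupt time we take $\mathsf i=xq/100$ and $k=2/3$, and the coefficient is at most $1.02\,xq-\frac43q^2$. If part I fails, the relevant coefficient is at most $-\eps/K$. So $\E|w|^{2m+2}\le\iota\Xi^2\E|w|^{2m}$ for every $m$, with an exponent that does not depend on $m$. This gives $w\prec\iota\Xi$, as required.\qed

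\begin{proof}[Proof of Lemma~\ref{lem:h3}]
We may allow errors $O(\iota\sqrt\eps\,\Xi^2)$ in $\hE[h_3\,b\cdot w]$. We use repeatedly that random vectors satisfy
\begin{equation}\label{eq:cs}
\|\E AB^\top\|^2\le\|\E AA^\top\|\,\|\E BB^\top\| .
\end{equation}
Let $Q_1=P^\perp+\rho P$ and $Q_2=\Pi+\rho\,nn^\top$, so that $Q_1\Gamma Q_1\prec q\rho^2$ and $Q_2HQ_2\prec Nxq^2\rho^2$. For a family of vectors $f=(f^e)$ put $[f]=\|Q_1^{-1}fQ_2^{-1}\|$. If $\Theta\prec\vartheta$ is a function of replicas on a tree, then~\eqref{eq:hess} and~\eqref{eq:cs} give
\begin{equation}\label{eq:star}
\sum_e\E_t\big[\Theta\,(y^1\cdot f^e)\,\cS_e\big]\prec\vartheta\sqrt{q/x}\;\Xi\,[f].
\end{equation}
We have $[w]\prec\Xi$. By~\eqref{eq:half} and Lemma~\ref{lem:field}(c), $[w-w^0]\prec\iota xq\,\Xi$.

\emph{Reduction to $\cT$.} By~\eqref{eq:tilt} we may first apply $\sE_1$. Write
\[
\lambda^\circ\,b\cdot w=\sum_e\partial_ea\cdot w^e-\Big(\sum_e\ell_ew^e\Big)\cdot P^\perp a .
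\]
The symmetric field $\sum\ell_ew^e$ is $\prec\iota\Xi^2/\rho$. Also $P^\perp a\prec q\rho^2$ and $\partial_z^3(P^\perp a)\prec q^2\rho$, by~\eqref{eq:tree}, \eqref{eq:perp} and~\eqref{eq:half}. So the second term contributes $O(\iota q\Xi^2)$.

In the first term we freeze $w$. By~\eqref{eq:score} and~\eqref{eq:star} with $\Theta=\sigma_1$, this changes $b\cdot w$ by $O(\iota\sqrt{xq}\,\Xi^2)$. Integrating by parts three times in $z$ produces $t^3\sum_e(\partial_e\cT^1)(v^0,v^0,v^0,w^{0,e})$. By Lemma~\ref{lem:local}(c), $y\cdot\xi\prec\sqrt q$ for each unit vector $\xi$. So~\eqref{eq:star} applies with $\vartheta=q^{3/2}$, and allows us to unfreeze and to remove $\sE_1$. Averaging over the rows gives
\[
q\,\hE[h_3\,b\cdot w]\approx\hE\Big[\frac{qt^3}{\lambda^\circ}\sum_e(\partial_e\cT)(v,v,v,w^e)\Big].
\]
We now insert the three terms of~\eqref{eq:T}.

By Lemma~\ref{lem:apriori} and~\eqref{eq:star}, the term $\cT'$ contributes $\prec\tau x^{-1/2}q^2\Xi^2\le\iota q^2\Xi^2$. This is where $x\ge N^\delta\tau^2$ is used.

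The term $\mathsf H$ gives a third derivative of $u$ with two directions orthogonal to $n$. By symmetry of $\nabla^3u$, it is at most
\[
KN^{-1}\big(\|\nabla(\Pi H\Pi)\|+\|\nabla n\|\|H\Pi\|\big)|w|\prec\iota q^2\Xi^2 .
\]

For the remaining term put $U=(y\cdot v)P^\perp y$ and $V=(y\cdot v)^2-\lambda=O(\iota q)$. This term equals
\[
-2\lambda\lambda^\circ|w|^2-2\sum_e\E_t[V\,(U\cdot w^e)\,\cS_e].
\]
So it remains to prove that
\begin{equation}\label{eq:VU}
\E_t\big[VU(\Pi\cS)^\top\big]\prec\iota q^2\Xi .
\end{equation}

\emph{Proof of~\eqref{eq:VU}.} Split the time after $t$, including the last step, into $O(\ln N)$ intervals on which $x_j\le\zeta\le2x_j$. Let $\cS^j$ be the part of $\Pi\cS$ coming from the $j$-th interval. Let $U^j$ be the conditional mean of $U$ at its start, and $\tilde U^j=U-U^j$. With $V_s=\E_sV$, put $\Delta_j=\int dV_s$ and $\mathcal V_j=\int\zeta\,dV_s$ over this interval. Let $\mathsf a=xq^2\rho^2=N^{-1/2}q\,\Xi$. By~\eqref{eq:rho},
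\[
x_j\,\E_t\tilde U^j\tilde U^{j\top}\prec\mathsf a,\qquad\E_t\,\cS^j\cS^{j\top}\prec Nx_j\mathsf a .
\]
Also $\E_t[VU\cS^{j\top}]=\E_t[V\tilde U^j\cS^{j\top}]+\E_t[\Delta_jU^j\cS^{j\top}]$. By~\eqref{eq:cs}, the bound~\eqref{eq:VU} therefore follows from
\[
B:=\sum_jx_j\,\E_t[\Delta_j^2U^jU^{j\top}]\prec\iota q^2\mathsf a .
\]

To bound $B$, expand $U=U^j+\tilde U^j$ in $\E_t[UU^\top V\mathcal V_j]$. Given the start of the interval, $V\mathcal V_j$ has mean at least that of $x_j\Delta_j^2$, and $\mathcal V_j^2$ has mean at most that of $4x_j^2\Delta_j^2$. Moreover $\mathcal V_j=O(\iota x_jq)$. Applying Young's inequality to the cross term and summing over $j$, we get
\[
B\preceq2\,\E_t\Big[UU^\top V\sum_j\mathcal V_j\Big]+O(\iota q^2\mathsf a).
\]
By~\eqref{eq:score}, the expectation on the right is $2N^{-1/2}$ times the derivative of $Y=\E_t[UU^\top V]$ in the direction $(v_iv_j)_{i<j}$, taken with $v$ and $\lambda$ held fixed. Now $Y$ is a field, and $Y\prec q^3\rho^2$ by~\eqref{eq:perp}. So its total derivative is $\prec\sqrt N\eta q^3\rho^2$. The terms in which $\lambda$ or $v$ is differentiated are $\prec\|\nabla\lambda\|q^2\rho^2+\|\nabla P\|q^3\rho$. By~\eqref{eq:half}, all of these are $O(\iota\sqrt Nq^2\mathsf a)$.
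\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} part II}
We mark quantities at the times $r$ and $t$ by subscripts. Here $\approx$ means equality up to $O(\iota\eps)$. Let $\kappa=v_r\cdot v_t$. Lemma~\ref{lem:local}(c) at time $r$ gives $\kappa^2=q_r/q_t+O(\iota)$. By symmetry of the sites, $\E\kappa^2=\E[\kappa\alpha_r\alpha_t]$. Freeze $\kappa$, expand by~\eqref{eq:alpha}, and apply~\eqref{eq:ibp} to the linear part of $\alpha_r$. This gives
\begin{equation}\label{eq:two}
\E\big[\kappa^2(1-r\chi_r\chi_t)\big]\approx\E\tr(P_r\Phi_tP_t)+\tfrac23q_rq_t\,\E\kappa^4 .
\end{equation}
By the martingale property, $\E\bar\Phi_t\approx s_t:=q_t^{-1}\int_0^t\zeta\,d(q^2)$, and likewise at time $r$. Both $1-r\chi_r^2$ and $1-t\chi_t^2$ are $\prec\eps$, so we may linearize and use~\eqref{eq:chi}. The left side of~\eqref{eq:two} becomes
\[
\frac{q_r}{2q_t}\Big(s_r+s_t+\tfrac23(q_r^2+q_t^2)+(1+O(\iota))(t-r)\Big).
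\]
The right side is $O(\eps)$. This proves $t-r\le K_C\,\eps$.

For the second bound, replace $P_r$ and $P_t$ by $\Gamma_r/q_r$ and $\Gamma_t/q_t$. For $s\le r$,
\[
\E\tr(\Gamma_r\Gamma_s\Gamma_t)=\E\tr(\Gamma_s\Gamma_r^2)=q_rq_s^2+O(\iota q_t^3).
\]
For $r<s\le t$ and $s\in J_j$, Lemma~\ref{lem:conc} gives
\[
\E\tr(\Gamma_r\Gamma_s\Gamma_t)=\E\tr(\Gamma_r\Gamma_s^2)\le q(t_{j+1})q_r^2+O(\iota q_t^3).
\]
At $s=t$ the value is $q_tq_r^2+O(\iota q_t^3)$. The jumps of $\zeta$ are at most $\iota x$, so after integration against $d\zeta$ we may replace $q(t_{j+1})$ by $q_s$. Therefore
\[
\E\tr(P_r\Phi_tP_t)\ge\frac{q_r}{q_t}\Big(s_r+\int_r^t\zeta\,dq\Big)-\iota\eps .
\]
Insert this in~\eqref{eq:two} and use $s_t-s_r\le q_t^{-1}\int_r^t\zeta\,d(q^2)$. We obtain
\[
2\int_r^t\zeta\,(1-q_s/q_t)\,dq_s\le\tfrac23q_t^2+2(t-r)+\iota\eps .
\]
The left side is at least $\zeta(r)(q_t-q_r)^2/q_t$.\qed

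\subsection{Proof of Proposition~\ref{prop:main} part III}\label{sec:III}
Let $W_{ij}=\sqrt{(1+\delta_{ij})/(Nt)}\,g_{ij}(t)$, which is a GOE matrix under $\pr_0$. For a vector-valued function $f$ of $W$, put
\[
\hat\partial_{ik}=\frac{1+\delta_{ik}}N\frac\partial{\partial W_{ik}},\qquad(\cL f)_k=\sum_i\hat\partial_{ik}f_i,\qquad\cC=W-\cL .
\]
These operators act on matrices column by column. In this subsection $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$ refer to $L^2(\pr)$. As in~\eqref{eq:ibp}, the adjoint of $\cC$ is $\cL+\Phi$, where we have changed $\Phi$ by $O(\iota xq)$. A direct computation gives
\[
(\cL\cC\psi)_k=(1+1/N)\psi_k+\sum_{i,l}(W_{il}-\hat\partial_{il})\hat\partial_{ik}\psi_l .
\]
Let $\phi$ be a w.o.p.\ bound for $\|\Phi\|$. Integration by parts then gives
\begin{equation}\label{eq:comm}
|\la f,(\cL\cC-1)\psi\ra|\le K\Big(\frac{\|\nabla f\|_2}{\sqrt N}+\phi\|f\|_2\Big)\frac{\|\nabla\psi\|_2}{\sqrt N}+\frac{\|f\|_2\|\psi\|_2}N .
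\end{equation}
Under $\pr_0$ the same bound holds with $\phi=0$, and $2\la f,\cL f\ra\le\|f\|_2^2+\la f,\cL\cC f\ra$. Apply this to $f$ times the square root of the density of $g_t$. Under $\pr$ we obtain
\begin{equation}\label{eq:contr}
\la f,(\cL+\tfrac12\Phi)f\ra\le\big(1+N^{-1}+K\phi^2\big)\|f\|_2^2+KN^{-1}\|\nabla f\|_2^2 .
\end{equation}
This inequality does not require $t$ to be good. Its first consequence was used in Section~2.1.

\begin{lem}\label{lem:top}
For the ladder profile with $T=1+\tau$, we have $q\ge\tau/6$ three cells after $\zeta^0$ reaches $1-\gamma$.
\end{lem}
\begin{proof}
Let $t$ be the time at which $\zeta^0$ reaches $1-\gamma$, so that $t=1+\tau-o(\tau)$. If the claim fails, then Lemma~\ref{lem:conc} gives $\|\Gamma_s\|\le\tau/5$ w.o.p.\ for $s\le t$. Take $f=\Gamma$ in~\eqref{eq:contr}. By the identity in~\eqref{eq:S} and Lemma~\ref{lem:apriori},
\[
\cL\Gamma=\sqrt t\,S\succeq\big(1+\tfrac\tau2-\tfrac\tau5-o(\tau)\big)\Gamma .
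\]
Also $\frac12\Phi\succeq-\frac\tau5I$. By~\eqref{eq:hess}, $N^{-1}\|\nabla\Gamma\|_2^2\le K\E R_{12}^4\prec\tau^2\|\Gamma\|_2^2$, for replicas that split at $t$. These bounds contradict~\eqref{eq:contr}.
\end{proof}

Now let $t$ be abrupt, and suppose that the density bound in part III holds w.o.p. Put
\[
\mu=\tfrac12xq-\tfrac13q^2,\qquad\nu=1+\mu,\qquad\chi_0=\nu-xq .
\]
By part I, $xq/5\le\mu\le xq/2$. Writing $P=\Gamma P/\lambda$ and using~\eqref{eq:Sv}, we find $\cL P=\sqrt t\chi P+O(\iota\eps)$. Abruptness gives $\|\Phi-xqP\|\le2\epsilon_0xq$ w.o.p. So~\eqref{eq:chi} with $\Omega=1-t\chi^2-xq-\frac23q^2$ yields
\begin{equation}\label{eq:LP}
\|\cL P-\chi_0P\|_2\le K\epsilon_0\mu .
\end{equation}

We use two facts about the GOE, each of which fails with $\pr_0$-probability at most $Ke^{-N\mu^3/K}$. First, the largest eigenvalue is at most $2+\mu^2/3$~\cite{LR}. Second, for all $E\ge\mu^2$, at most $KNE^{3/2}$ eigenvalues exceed $2-E$. For the GUE, this count is a sum of independent Bernoulli variables with mean at most $K(1+NE^{3/2})$~\cite{GT}, so the Chernoff bound applies. The GOE count is stochastically at most one plus twice the GUE count~\cite{FR}.

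If $\epsilon_0$ is small, the density bound makes both facts hold w.o.p.\ under $\pr$. Then $G=(\nu+\nu^{-1}-W)^{-1}$ has operator norm at most $2\mu^{-2}$, and $\|G\|^2\le KN/\mu$. We modify $G$ smoothly off this event. Since $\|\nabla^kG\|\le K_kN^{-k/2}\|G\|^{k+1}$ and $N\mu^3\ge N^\delta/K$, the matrix $G$ satisfies~\eqref{eq:smooth}. So the first bound in Lemma~\ref{lem:field}(a) applies to
\[
\psi=GP\qquad\text{and}\qquad f=(\nu-\cC)\psi-\frac\nu{xq}P .
\]
From $\cL+\cC=W$ we get $(\nu-\cL)(\nu-\cC)\psi=\nu P+(\cL\cC-1)\psi$. Therefore
\[
(\nu-\cL)f=(\cL\cC-1)\psi+\frac\nu{xq}(\cL-\chi_0)P .
\]
Pair this identity with $f$. By~\eqref{eq:contr} and $\Phi\succeq-2\epsilon_0xqI$, the left side is at least $\frac\mu2\|f\|_2^2$. By~\eqref{eq:comm} and~\eqref{eq:LP}, the right side is at most $K\epsilon_0\|f\|_2$. Hence $\|f\|_2\le K\epsilon_0/\mu$. On the other hand, since $\nu-\chi_0=xq$,
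\[
|\la P,(\nu-\cC)\psi\ra|=|\la(\nu-\cL-\Phi)P,\psi\ra|\le K\epsilon_0\mu\cdot\mu^{-2}.
\]
Pairing the definition of $f$ with $P$ now gives $\nu/(xq)\le K\epsilon_0/\mu$. This is false for a small universal $\epsilon_0$.\qed

\begin{thebibliography}{99}
\bibitem{ALR} M.~Aizenman, J.~Lebowitz and D.~Ruelle, Some rigorous results on the Sherrington--Kirkpatrick spin glass model, \emph{Comm. Math. Phys.} 112 (1987).
\bibitem{AT} J.~de Almeida and D.~Thouless, Stability of the Sherrington--Kirkpatrick solution of a spin glass model, \emph{J. Phys. A} 11 (1978).
\bibitem{AL} P.~M.~Aronow and P.~Lopatto, Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model, arXiv:2609.09103.
\bibitem{AC} A.~Auffinger and W.-K.~Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{BL} J.~Baik and J.~O.~Lee, Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model, \emph{J. Stat. Phys.} 165 (2016).
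\bibitem{CW} A.~Carbery and J.~Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Chen} W.-K.~Chen, A Gaussian convexity for logarithmic moment generating function, preprint (2023).
\bibitem{CL} W.-K.~Chen and W.-K.~Lam, Order of fluctuations of the free energy in the SK model at critical temperature, \emph{ALEA} 16 (2019).
\bibitem{CLSX} Y.~Cheng, S.-H.~Liu, Q.-M.~Shao and J.-Y.~Xu, Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model, arXiv:2609.07446.
\bibitem{CPSV} A.~Crisanti, G.~Paladin, H.-J.~Sommers and A.~Vulpiani, Replica trick and fluctuations in disordered systems, \emph{J. Phys. I France} 2 (1992).
\bibitem{DK} P.~S.~Dey and T.~Kang, Fluctuations for the Sherrington--Kirkpatrick spin glass model near the critical temperature, arXiv:2603.05636.
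\bibitem{DH} H.~Du and B.~Huang, Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature, arXiv:2607.02172.
\bibitem{FR} P.~Forrester and E.~Rains, Interrelationships between orthogonal, unitary and symplectic matrix ensembles, in \emph{Random Matrix Models and Their Applications}, MSRI Publ. 40 (2001).
\bibitem{GT} F.~G\"otze and A.~Tikhomirov, The rate of convergence for spectra of GUE and LUE matrix ensembles, \emph{Cent. Eur. J. Math.} 3 (2005).
\bibitem{Gue} F.~Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{Har} G.~Harg\'e, A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces, \emph{Probab. Theory Related Fields} 130 (2004).
\bibitem{Kon} I.~Kondor, Parisi's mean-field solution for spin glasses as an analytic continuation in the replica number, \emph{J. Phys. A} 16 (1983).
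\bibitem{Lan} B.~Landon, Free energy fluctuations of the 2-spin spherical SK model at critical temperature, arXiv:2010.06691.
\bibitem{LR} M.~Ledoux and B.~Rider, Small deviations for beta ensembles, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{O1} OpenAI, The low-temperature Sherrington--Kirkpatrick fluctuation scale, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, The low-temperature Sherrington--Kirkpatrick free-energy limiting law, preprint (2026), github.com/openai/math.
\bibitem{PR} G.~Parisi and T.~Rizzo, Large deviations in the free energy of mean-field spin glasses, \emph{Phys. Rev. Lett.} 101 (2008).
\end{thebibliography}
\end{document}
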